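\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Equilibrium of two species of charges with an arbitrary ratio}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bf Abstract\end{center}

\begin{quote}
We ask when $n$ Coulomb charges $1$ and $m$ charges $-\Lambda$, $\Lambda\ge1$, can rest in the plane. In a homogeneous field, neutrality suffices for every $\Lambda\ne1,\frac32,2,\frac52$. For $\Lambda=2$ we find all equilibria in the field and prove that they exist exactly when $m$ is triangular. Without field, the scaling condition suffices whenever $2\Lambda$ is an integer. For the other rational ratios it suffices when $m$ is large, with one possible arithmetic exception.
\end{quote}

\section*{I. Introduction. The ratios 1 and 2}

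The polynomials named after Adler and Moser \cite{AM} go back to Burchnall and Chaundy \cite{BC}, who solved the case $\Lambda=1$, $k=0$ of the equation
\begin{equation}
p''q-2\Lambda p'q'+\Lambda^2pq''+2k(p'q-\Lambda pq')=0. \label{bil}
\end{equation}
Bartman \cite{Ba} connected their solutions with point vortices. If $p=\prod_{i=1}^n(z-x_i)$ and $q=\prod_{j=1}^m(z-y_j)$ have no multiple or common roots, then (\ref{bil}) is equivalent to
\begin{equation}
k+\sum_{j\ne i}\frac{Q_j}{z_i-z_j}=0,\qquad i=1,\dots,n+m. \label{eq}
\end{equation}
Here the $z_i$ are the roots of $pq$, with $Q_i=1$ at the roots of $p$ and $Q_i=-\Lambda$ at the roots of $q$. We call such a configuration an {\it equilibrium in the field $k$}. Exchanging the species inverts $\Lambda$, so we take $\Lambda\ge1$ and $m\ge1$. Summing (\ref{eq}) with weights $Q_i$ or $Q_iz_i$ gives the necessary conditions
\begin{align}
n&=\Lambda m &&\text{if } k\ne0, \label{neutral}\\
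(n-\Lambda m)^2&=n+\Lambda^2m &&\text{if } k=0. \label{dioph}
\end{align}
The following is known about their sufficiency.
\begin{itemize}
\item For generic charges $Q_i$, O'Neil \cite{ON} proved that the analogous conditions suffice, and counted the equilibria. A large system of two species with rational ratio is not generic. Some of its subsystems satisfy (\ref{neutral}) or (\ref{dioph}) themselves, and solutions can be lost to collisions or to infinity.
\item For $\Lambda=1$, condition (\ref{dioph}) suffices \cite{BC}. In a field, equilibria exist only for triangular $m$, and they exist for all such $m$ (see the review \cite{LY}).
\item For $\Lambda=2$, $k=0$, Loutsenko \cite{Lo} found all equilibria, and every solution of (\ref{dioph}) occurs. For $k\ne0$ he gave examples with $m=1,3$, suggested that $m$ is always triangular, and asked for the Baker--Akhiezer function $e^{kz}p/q^2$. The classification is still listed as open in \cite{LY2}.
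\item The case $m=2$, $k=0$ was studied by Vishnevskaya and Demina \cite{VD}.
\end{itemize}
We treat arbitrary ratios in Propositions \ref{field} and \ref{static}, and settle the case $\Lambda=2$, $k\neq0$ in Proposition \ref{two}.

For the first two results we put the charges $-\Lambda$ on the real line. The potential of the associated Schr\"odinger equation is then positive there, and this controls collisions. Linking arguments for vortices in domains were used by Bartsch and Pistoia \cite{BP} and by Kuhl \cite{Ku}. For half-integer and integer ratios we use the nets of Eremenko and Gabrielov \cite{EG} and theorems of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}. The link between $\Lambda=2$ and the third-order Sawada--Kotera operator comes from \cite{DK,LY2}, where $k=0$.

\section*{II. Equilibrium conditions and clusters of charges}

After rescaling $z$ we may assume $k\in\{0,1\}$. Equilibria are the critical points of
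$$
E=k\sum_iQ_i\,{\rm Re}\,z_i+\sum_{i<j}Q_iQ_j\log|z_i-z_j|.
$$
To allow for a perturbation, put $a_{ij}=Q_iQ_j+\epsilon b_{ij}$, where $b_{ij}=b_{ji}$ vanishes unless both charges are negative. Let
$F_i=kQ_i+\sum_{j\ne i}a_{ij}/(z_i-z_j)$. For any numbers $\xi_i$,
\begin{equation}
\sum_i\xi_iF_i=k\sum_iQ_i\xi_i+\sum_{i<j}a_{ij}\frac{\xi_i-\xi_j}{z_i-z_j}. \label{vir}
\end{equation}

\begin{lemma}\label{schr}
The function $\psi=e^{kz}p/q^\Lambda$ satisfies $\psi''/\psi=u+2\sum_iF_i/(z-z_i)$, where
\begin{equation}
u=k^2+\sum_j\frac{\Lambda(\Lambda+1)}{(z-y_j)^2}-2\epsilon\sum_{i<j}\frac{b_{ij}}{(z-y_i)(z-y_j)}. \label{u}
\end{equation}
In particular, equilibrium is equivalent to $\psi''=u\psi$ with $\epsilon=0$.
\end{lemma}

Proof: Write $\psi''/\psi=v'+v^2$ with $v=k+\sum Q_i/(z-z_i)$, and use (\ref{vir}) with $\xi_i=1/(z-z_i)$.

\medskip
For a set $K$ of $n'$ positive and $m'$ negative charges, the sum of $Q_iQ_j$ over its pairs is
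$$
s(K)=s(n',m')=\tfrac12\left((n'-\Lambda m')^2-n'-\Lambda^2m'\right).
$$
Define $\sigma_m>0$ by $\sigma_m(\sigma_m+1)=m\Lambda(\Lambda+1)$, and put
$$
n_-(m)=\Lambda m-\sigma_m,\qquad n_+(m)=\Lambda m+\sigma_m+1.
$$
Then (\ref{dioph}) says that $n=n_\pm(m)$, and $s(n',m')<0$ exactly when $n_-(m')<n'<n_+(m')$. The function $\sigma_m$ is increasing and strictly concave, and $\sigma_1=\Lambda$. For $\Lambda>1$ one checks directly that
\begin{equation}
\sigma_2>\tfrac32,\qquad \sigma_2>\Lambda+\{\Lambda\},\qquad \sigma_3>\Lambda+1, \label{sig}
\end{equation}
where $\{\Lambda\}$ is the fractional part.

Given a sequence of configurations, we always pass to a subsequence along which all distances and their ratios converge in $[0,\infty]$. A {\it cluster} is a proper subset $K$ of at least two charges whose diameter $d(K)$ is infinitely small compared with its distance to the other charges. Two clusters are nested or disjoint. Let $K^+$ be the smallest cluster strictly containing $K$, or the whole system if there is none. Let $d$ be the diameter of the whole system.

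\begin{lemma}\label{tree}
For fixed coefficients $a_{ij}$, put $a(K)=\sum_{i<j\in K}a_{ij}$. Then
$$
\sum_{i<j}a_{ij}\log|z_i-z_j|=\sum_Ka(K)\log\frac{d(K)}{d(K^+)}+\log d\sum_{i<j}a_{ij}+O(1).
$$
\end{lemma}

Proof: The distance $|z_i-z_j|$ is comparable with the diameter of the smallest cluster containing both points, or with $d$ if there is none.

\medskip
We also need Halphen's theorem (see \cite{GUW}). Suppose that a monic linear differential equation has rational coefficients bounded at infinity, and that all its solutions are meromorphic in $\mathbb C$. Then it has a basis of solutions $R_j(z)e^{x_jz}$, where the $R_j$ are rational and the $x_j$ are the roots, with multiplicity, of the characteristic polynomial at infinity.

\section*{III. Arbitrary $\Lambda$}

The two questions are whether (\ref{neutral}) suffices in a field and whether (\ref{dioph}) suffices without one. For rational $\Lambda$ each condition has infinitely many solutions.

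\begin{proposition}\label{field}
Let $k\ne0$ and $\Lambda\notin\{1,\frac32,2,\frac52\}$. An equilibrium exists if and only if $n=\Lambda m$.
\end{proposition}

\begin{proposition}\label{static}
Let $k=0$.
\begin{itemize}
\item If $2\Lambda$ is an integer, an equilibrium exists if and only if (\ref{dioph}) holds.
\item If $\Lambda$ is any other rational number, an equilibrium exists for every solution of (\ref{dioph}) with $m$ sufficiently large, except possibly when $2(n-\Lambda m)$ is a positive odd integer.
\end{itemize}
\end{proposition}

The exception can arise only if the denominator $b$ of $\Lambda$ is congruent to $2$ modulo $4$. Indeed, if $2\Lambda m$ is odd, then $m$ is an odd multiple of $b/2$, and (\ref{dioph}) gives $b^2\mid m(m-1)$. These are incompatible when $4\mid b$.

The ratios $1$ and $2$ in Proposition \ref{static} are those of \cite{BC,Lo}. We exclude them until Section VI. In all other cases we find equilibria with the $y_j$ on a line.

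Let $y_1<\dots<y_m$ be real. They cut the real axis into {\it gaps} numbered $0,\dots,m$, and $g_j=y_{j+1}-y_j$. We assign $\nu_j\ge0$ positive charges to gap $j$, with $\sum\nu_j=n$. For an interval of indices $I=[i,j]\subset[1,m]$ put
$$
\nu_I=\nu_i+\dots+\nu_{j-1},\qquad \nu^I=\nu_{i-1}+\dots+\nu_j.
$$
Call $\nu$ {\it admissible} if $s(n',|I|)<0$ whenever $\nu_I\le n'\le\nu^I$ and $2\le n'+|I|<n+m$. In a field we always take
\begin{equation}
\nu_0=0,\quad \nu_j=\Lambda+P_{j-1}-P_j,\qquad P_0=P_m=0,\quad P_1,\dots,P_{m-1}>0. \label{P}
\end{equation}

\begin{lemma}\label{words}
An admissible $\nu$ exists in the following cases.
\begin{itemize}
\item[(a)] $2\Lambda\notin\mathbb Z$ and $n=\Lambda m$. Here $\nu$ has the form (\ref{P}).
\item[(b)] $2\Lambda\notin\mathbb Z$, $n=n_+(m)$ and $m$ is large. Here $\nu_0=\nu_m$.
\item[(c)] $n=n_-(m)$, and either $m$ is large, or $2\Lambda\in\mathbb Z$ and $m\ge2$. Here $\nu_0=\nu_m=0$.
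\end{itemize}
\end{lemma}

Proof: (a) For $0<j<m$ take $P_j\in(0,1]$ congruent to $\Lambda j$ modulo $1$. Then $\Lambda|I|-\nu_I=\Lambda+P_{j-1}-P_{i-1}$. This is at most $\Lambda+\{\Lambda\}$ if $|I|=2$, and at most $\Lambda+1$ in general. So $\nu_I>n_-(|I|)$ for $|I|\ge2$, by (\ref{sig}).

If $i=1$, then $\nu^I\le\Lambda|I|$. If $i\ge2$, then $\nu^I=\Lambda(|I|+1)+P_{i-2}-P_j$. Hence $\nu^I<n_+(|I|)$, unless $I=\{m\}$ and $P_{m-2}=1$. That would make $2\Lambda$ an integer.

(b) Put $\beta=(n-1)/(m+1)$ and $\nu_0+\dots+\nu_{j-1}=\lfloor j\beta\rfloor+1$ for $1\le j\le m+1$. Any $l$ consecutive terms have sum $\lfloor l\beta\rfloor$ or $\lfloor l\beta\rfloor+1$. As $m\to\infty$, $\beta$ tends to $\Lambda$ from above, so $\nu_0=\nu_m=\lceil\Lambda\rceil$ for large $m$.

The lower bound $\lfloor l\Lambda\rfloor>n_-(l+1)$ follows from (\ref{sig}). The upper bound needed is $\lfloor l\beta\rfloor+1<n_+(l-1)$ for $2\le l\le m$. For $l=2$ it holds because $\lfloor2\beta\rfloor=\lfloor2\Lambda\rfloor<2\Lambda$. For $l\ge3$ it holds because the concave function $n_+(l-1)-l\beta-1$ is positive at $l=3$ and vanishes at $l=m+1$.

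(c) The case $m=2$ is immediate, so let $m\ge3$. Put $\varphi(l)=n_-(l+1)$, $\beta_m=(\varphi(m-1)+1)/(m-1)$, and
$$
\nu_1+\dots+\nu_j=\lceil j\beta_m\rceil-1,\qquad 1\le j\le m-1.
$$
Any $l$ consecutive terms among these have sum $\lceil l\beta_m\rceil-1$ or $\lceil l\beta_m\rceil$. Since $\beta_m<\Lambda$ by (\ref{sig}), we get $\nu^I<\Lambda(|I|+1)+1\le n_+(|I|)$. It remains to prove
\begin{equation}
\lceil l\beta_m\rceil-1>\varphi(l),\qquad 1\le l\le m-2. \label{low}
\end{equation}
The function $\varphi$ is strictly convex and $\varphi(0)=0$. Consequently, if $\beta_{m_1}>\beta_{m_0}$ for some $m_1>m_0$, then for all $m\ge m_1$ we have $\beta_m>\beta_{m_0}$ and
\begin{equation}
l\beta_m-1>\varphi(l),\qquad m_0-1\le l\le m-2. \label{conv}
\end{equation}

Suppose that $2\Lambda\notin\mathbb Z$. Since $\beta_m\to\Lambda>\beta_3$, inequality (\ref{conv}) applies with $m_0=3$ for large $m$. For $l=1$ we have $\lceil\beta_m\rceil-1=\lfloor\Lambda\rfloor>\varphi(1)$ by (\ref{sig}).

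Suppose that $Y=2\Lambda+1$ is an integer. Then $1+m(Y^2-1)=(2\sigma_m+1)^2$ is a perfect square. Direct evaluation gives $\beta_3>\beta_2$ for $Y\ge21$, and $\beta_{14}>\beta_2$ for $Y\ge10$. In the range $10\le Y\le20$, $3\le m\le13$, the number $1+m(Y^2-1)$ is a square only for $Y=11,13$. So (\ref{conv}) with $m_0=2$ settles all but the following seven ratios.
$$
\begin{array}{c|ccccccc}
\Lambda&3/2&5/2&3&7/2&4&5&6\\ \hline
m_0&8&24&6&48&12&3&5\\
\nu_*&1&2&2&3&3&3&4
\end{array}
$$
Here $m_0$ is the least $m\ge2$ for which (\ref{dioph}) is solvable, and $\varphi(m_0-1)=\nu_*(m_0-1)$. In each column $\beta_{m_0+1}>\beta_{m_0}>\nu_*$. Thus (\ref{conv}) covers $l\ge m_0-1$. For $l<m_0-1$ we have $\lceil l\beta_m\rceil-1\ge\nu_*l>\varphi(l)$ by convexity. This proves (\ref{low}).

\section*{IV. $2\Lambda\notin\mathbb Z$. Linking and compactness}

Fix $\nu$ as in Lemma \ref{words}. If $k=0$, assume that $m$ is large and that $2(n-\Lambda m)$ is not a positive odd integer.

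Let $\Omega$ be the manifold of configurations of distinct points, modulo real translations, with the following properties: $y_1<\dots<y_m$ are real, $p$ is real, and gap $j$ contains one root of $p$ if $\nu_j$ is odd and none if $\nu_j$ is even. The metric
$$
\|\xi\|^2=\sum_{i<j}\frac{|\xi_i-\xi_j|^2}{|z_i-z_j|^2}
$$
is complete, because every $\log|z_i-z_j|$ stays bounded along a path of finite length. For small $\epsilon>0$ put $E_\epsilon=E+\epsilon h$, where
$$
h=\sum_j\log\frac{g_j}{y_m-y_1}\quad(k=0),\qquad h=\sum_j\log\frac{g_j}{1+g_j^2}\quad(k=1).
$$
The gradient of $E_\epsilon$ is given by the $F_i$ of Section II. For $k=0$ the nonzero $b_{ij}$ are $b_{j,j+1}=1$ and $b_{1m}=1-m$. For $k=1$ they are $b_{j,j+1}=(1-g_j^2)/(1+g_j^2)$.

Every complex vector $\xi$ is a combination $\xi'+{\rm i}\xi''$ of two vectors symmetric under conjugation. Therefore
\begin{equation}
\Big|\sum\xi_iF_i\Big|\le2\|dE_\epsilon\|\,\|\xi\|. \label{grad}
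\end{equation}
In particular, all $F_i$ vanish at a critical point on $\Omega$. For $k=0$, both $E_\epsilon$ and the metric are invariant under dilations.

\begin{lemma}\label{link}
For small $\epsilon>0$ there is a sequence in $\Omega$ along which $\|dE_\epsilon\|\to0$.
\end{lemma}

Proof: Over each bounded gap $j$ draw $\lfloor\nu_j/2\rfloor$ circular arcs from $y_j$ to $y_{j+1}$ in the upper half-plane, at fixed distinct angles less than $\pi/4$ to the gap. Over the two unbounded gaps use rays from $y_1$ or $y_m$ instead. Add the conjugate curves, and add the gap itself if $\nu_j$ is odd. Let $\mathcal A\subset\Omega$ consist of the configurations with arbitrary $y$ and one positive charge on each of these $n$ curves. It is a submanifold and a closed subset of $\Omega$.

We show that $E_\epsilon$ is bounded below on $\mathcal A$. The distance from a positive charge to any other curve is at least a constant times its distance to the nearest $y_j$. So every cluster $K$ in $\mathcal A$ contains the $y_j$ of a nonempty interval $I$. It contains the charges on all curves with both ends in $I$, and none on curves with no end in $I$. Admissibility gives $s(K)<0$, and this sign survives a small perturbation. For $k=0$ the lower bound now follows from Lemma \ref{tree}.

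For $k=1$, Lemma \ref{tree} bounds the logarithmic terms below by $-C\log(2+d)$, because $s(n,m)<0$. If $y_{j(i)}$ is the left end of the curve carrying $x_i$, then (\ref{P}) gives
$$
\sum Q_i\,{\rm Re}\,z_i=\sum_jP_jg_j+\sum_i{\rm Re}\,(x_i-y_{j(i)})\ge cd
$$
with $c>0$. The lower bound follows again.

Next fix $y$ and the real positive charges. Choose disjoint smooth paths $\Gamma_1,\dots,\Gamma_m$ in the upper half-plane, with $\Gamma_j$ going from gap $j$ to gap $0$. We require that $\Gamma_j$ cross each curve over these two gaps once, transversally, and cross no other curve. Let $\mathcal B\subset\Omega$ consist of the configurations with $\lfloor\nu_j/2\rfloor$ positive charges on $\Gamma_j$, a further $\lfloor\nu_0/2\rfloor$ on $\Gamma_1$, and the conjugates of all these.

The set $\mathcal B$ is an open cell of dimension complementary to that of $\mathcal A$. The paths are bounded and stay away from the $y_j$, and at the boundary of the cell two positive charges collide. Hence $E_\epsilon\to-\infty$ there. For $j\ge1$ the curves over gap $j$ meet only $\Gamma_j$, so $\mathcal A$ and $\mathcal B$ meet in exactly one point, transversally.

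Take a closed ball in $\mathcal B$ around this point, so large that $E_\epsilon<\inf_{\mathcal A}E_\epsilon$ on its boundary. Its intersection number with $\mathcal A$ is $1$ modulo $2$, so every deformation of the ball fixing the boundary meets $\mathcal A$. The infimum of $\max E_\epsilon$ over these deformations is therefore finite and exceeds the boundary values. Since the metric is complete, the deformation lemma gives the required sequence. (If $\mathcal B$ is a point, this is just minimization on $\mathcal A$.)

\begin{lemma}\label{comp}
Consider a sequence in $\Omega$, normalized by $y_1=0$ and, if $k=0$, by $y_m=1$. Suppose that either
\begin{itemize}
\item[(a)] $\epsilon>0$ is small and fixed, and $\|dE_\epsilon\|\to0$; or
\item[(b)] $\epsilon\to+0$, and $dE_\epsilon=0$.
\end{itemize}
Then a subsequence converges in $\Omega$.
\end{lemma}

Proof: Let $K$ be a cluster or the whole system, with $d(K)\to0$ if $k=1$. Take $\xi_i=z_i-z_K$ on $K$ and $\xi_i=0$ elsewhere, where $z_K$ is a point of $K$. Then $\|\xi\|$ is bounded, and (\ref{vir}), (\ref{grad}) give
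\begin{equation}
s(K)+\epsilon\sum_{i<j\in K}b_{ij}\to0. \label{res}
\end{equation}

{\it Step 1. For $k=1$ the configurations are bounded.} Split the charges into groups $G$ of bounded diameter whose mutual distances tend to infinity. Suppose that there are at least two. Taking $\xi=1$ on $G$ and $\xi=0$ elsewhere shows that $G$ is neutral. So $G$ contains a negative charge, at a point $y_G$, and is symmetric under conjugation. If $y_j$ and $y_{j+1}$ lie in different groups, then $b_{j,j+1}\to-1$.

In case (a) take $\xi=y_G$ on each $G$. Then $\|\xi\|$ is bounded. By neutrality, the right side of (\ref{vir}) tends to $-\epsilon$ times one less than the number of groups. This contradicts (\ref{grad}).

In case (b), the choice $\xi_i=z_i-y_G$ on $G$ and $\xi_i=0$ elsewhere shows that the dipole moment $\mu_G=\sum_GQ_iz_i$ tends to $-s(G)=\frac12\sum_GQ_i^2>0$. Now take $\xi=1$ on the leftmost group $G$ only, and let $y_j$ be its last negative charge. With $R_{G'}=y_{G'}-y_G>0$, identity (\ref{vir}) becomes
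$$
0=\sum_{G'\ne G}\frac{2\mu_G\mu_{G'}+o(1)}{R_{G'}^3}-\frac{\epsilon b_{j,j+1}}{g_j}.
$$
All terms on the right are positive, which is a contradiction.

{\it Step 2. The $y_j$ do not collide.} Suppose that $I$ indexes all the $y_j$ tending to some point, and that $|I|\ge2$. Then $\sum_{i<j\in I}b_{ij}\to|I|-1$. In case (a) this contradicts (\ref{res}), since $s$ takes finitely many values and $\epsilon>0$ is small.

In case (b), move the origin to the mean of these $y_j$. Put $\eta^2=\max_{j\in I}|y_j|$ and $z=\eta\zeta$. Near $|\zeta|=1$ expand $z^2u=\sum_l\gamma_l\zeta^l$. From (\ref{u}), with constants $c,C>0$,
\begin{gather*}
\gamma_0=|I|\Lambda(\Lambda+1)-2\epsilon(|I|-1+o(1)),\qquad \gamma_{\pm1}=O(\epsilon\eta),\\
\gamma_{\pm2}\ge c\eta^2,\qquad |\gamma_l|\le(C\eta)^{|l|}\quad(l\ne0).
\end{gather*}
The lower bounds use the reality of the $y_j$. Up to relative errors $O(\epsilon)$, the numbers $\gamma_{-2}$ and $\gamma_2$ equal
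$$
\frac{3\Lambda(\Lambda+1)}{\eta^2}\sum_{j\in I}y_j^2
\qquad\text{and}\qquad
\eta^2\Big(k^2+\Lambda(\Lambda+1)\sum_{j\notin I}y_j^{-2}\Big).
$$
The last bracket stays away from zero by the normalization.

Wherever the roots of $p$ may be, $\psi$ has an expansion $\sum A_t\zeta^t$ near $|\zeta|=1$, with $t\in-\Lambda|I|+\mathbb Z$. By Lemma \ref{schr},
\begin{equation}
(t(t-1)-\gamma_0)A_t=\sum_{l\ne0}\gamma_lA_{t-l}. \label{rec}
\end{equation}
Choose $t$ with $|A_t|$ maximal and normalize $A_t=1$. The right side of (\ref{rec}) tends to zero and the exponents form a discrete set, so eventually $t(t-1)=|I|\Lambda(\Lambda+1)$. Hence $|2t-1|=2\sigma_{|I|}+1>4$ by (\ref{sig}), and the numbers $\Delta_j=j(j+2t-1)$ are nonzero for $1\le|j|\le4$.

For these $j$, equation (\ref{rec}) at $t+j$ gives $A_{t+j}=O(\epsilon\eta+\eta^2)$. Using it once more,
$$
A_{t\pm2}=\gamma_{\pm2}/\Delta_{\pm2}+O(\epsilon+\eta^3).
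$$
Equation (\ref{rec}) at $t$ now reads
$$
2\epsilon(|I|-1)=\frac{2\gamma_2\gamma_{-2}}{4-(2t-1)^2}+o(\epsilon)+O(\eta^5).
$$
The left side is at least $2\epsilon$, and the fraction is at most $-c'\eta^4$ with $c'>0$. This is impossible.

{\it Step 3. The positive charges neither collide nor escape.} A cluster with at most one negative charge contradicts (\ref{res}), because $s(n',0)>0$ for $n'\ge2$, and $s(n',1)=\frac12n'(n'-1-2\Lambda)\ne0$ for $n'\ge1$.

It remains to exclude the escape of roots of $p$ to infinity when $k=0$. In that event the bounded charges form a cluster containing all the $y_j$, with $\sum b_{ij}=0$. By (\ref{res}), $n=n_+(m)$ and exactly $n_-(m)$ roots stay bounded. Let $\hat p$ be the monic polynomial with their limits as roots.

By Lemma \ref{schr} and (\ref{grad}), $\hat\psi=\hat p/q^\Lambda$ solves $\hat\psi''=u\hat\psi$, with the limiting $q$ and $u$. For small $\epsilon$ we have $u>0$ on the real axis, so $|\hat\psi|^2$ is convex on each gap. It tends to zero at $\pm\infty$, so $\hat p$ has no root in the unbounded gaps. Thus $\hat p(y_1)/\hat p(y_m)$ has sign $(-1)^{n_-(m)}$. But it is the limit of $p(y_1)/p(y_m)$, whose sign is $(-1)^{n-\nu_0-\nu_m}=(-1)^n$. Hence $n-n_-(m)=2(n-\Lambda m)-1$ is even. This case was excluded, and the lemma is proved.

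\medskip
Lemmas \ref{link} and \ref{comp}(a) give a critical point of $E_\epsilon$ for every small $\epsilon>0$. By Lemma \ref{comp}(b), a subsequence of these points converges to an equilibrium. This proves Propositions \ref{field} and \ref{static} for $2\Lambda\notin\mathbb Z$.

\section*{V. $2\Lambda\in\mathbb Z$. Nets of real functions}

Now $\lambda=2\Lambda$ is an integer. Step 3 above fails, since $\lambda+1$ positive charges can fall on a single negative one. We exclude this geometrically.

Consider the planes spanned by $e^{kz}p$ and $e^{-kz}\tilde p$, where $p,\tilde p$ are polynomials without common roots, $\deg p=n$, and the Wronskian is proportional to $q^\lambda$. For $k=0$ we require $\deg\tilde p>n$. We use the following theorem of Mukhin, Tarasov and Varchenko (\cite{MTV1} for $k=0$, \cite{MTV2} for $k\ne0$):

\begin{quote}
For distinct real $y_j$, these planes are real and are the points of a transversal intersection of Schubert cycles. Their number is finite and independent of $y$.
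\end{quote}

They therefore form analytic {\it branches} defined on the whole chamber $y_1<\dots<y_m$. On a branch put
$$
f=e^{-2kz}\tilde p/p,\qquad f'={\rm const}\cdot e^{-2kz}q^\lambda/p^2,
$$
with $p,\tilde p$ real. If $p(y_j)\ne0$ for all $j$, then the roots of $p$ are simple, and the vanishing of the residues of $f'$ is the equilibrium condition for the positive charges. So it suffices to find a branch on which $p(y_j)$ never vanishes and $E$ attains its minimum as a function of $y$.

Following \cite{EG}, we call the preimage under $f$ of $\mathbb R\cup\{\infty\}$ in the upper half-plane the {\it net}. It consists of disjoint smooth {\it edges}, with $\lambda$ ends at each $y_j$, and its complement consists of {\it faces}. All critical and asymptotic values of $f$ lie on $\mathbb R\cup\{\infty\}$, so $f$ maps each face bijectively onto a half-plane. There are no critical points off the axis, so the combinatorial type of the net is constant along a branch. Bijectivity has two consequences.
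\begin{itemize}
\item[(i)] A face cannot reach two different places at which $f=\infty$.
\item[(ii)] Suppose that the net cuts a region into consecutive sectors, and that any two sectors with the same sign of ${\rm Im}\,f$ have overlapping images. Then all the sectors lie in distinct faces, so the arcs separating them lie on distinct edges.
\end{itemize}
Let $e_I$ be the number of edges with both ends among the $y_j$, $j\in I$.

\begin{lemma}\label{net}
Suppose that no $p(y_j)$ vanishes on the branch. Let $K$ be a cluster of a sequence on the branch, with $d(K)\to0$ if $k=1$. Then $K$ contains the $y_j$ of a nonempty interval $I$, and $s(K)=s(e_I,|I|)$.
\end{lemma}

Proof: If $K$ had only positive charges, then (\ref{res}) would apply to it with $\epsilon=0$, although $s(K)>0$.

Let $K$ contain $n'$ positive charges and let $j\in I$. Take an annulus $\rho<|z-y_j|<2\rho$, where $\rho$ is much larger than $d(K)$ and much smaller than the distance to the other charges, and $k\rho\to0$. On it $f'={\rm const}\cdot(z-y_j)^{\ell-1}(1+o(1))$, with $\ell=\lambda|I|-2n'+1$. Since $f$ is single valued, $\ell\ne0$ and
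$$
f=B+B'(z-y_j)^\ell(1+o(1))
$$
with real $B,B'$. The net cuts the upper half of the annulus into $|\ell|$ sectors. By (ii) no edge crosses it twice. So $|\ell|-1$ is the number of edges with exactly one end in $I$, which is $\lambda|I|-2e_I$. Since $8s(K)=\ell^2-(2\sigma_{|I|}+1)^2$, the claim follows.

\medskip
{\it The case $k=0$.} First let $n=n_-(m)$. If $m=1$, then $n=0$ and there is nothing to prove. Otherwise take $\nu$ from Lemma \ref{words}(c). Admissibility gives $\nu_{j-1}+\nu_j\le\lambda$. Draw $\nu_j$ edges from $y_j$ to $y_{j+1}$, and $\lambda-\nu_{j-1}-\nu_j$ edges from $y_j$ to $\infty$, without crossings.

This net is realized by a rational function. Colour the faces alternately $+$ and $-$. Choose real $w_j$ with $w_{j+1}-w_j=\pm1$, according to the colour of the face above all the edges over gap $j$. Each face has either two vertices, or the vertices $y_i,\dots,y_j,\infty$. It can therefore be mapped onto the half-plane of its colour with $y_j\mapsto w_j$ and $\infty\mapsto\infty$, and the maps can be made to agree on the edges. Reflect in the real axis and uniformize. We obtain a real rational function $\tilde p/p$ with this net, for some real $y$. The Riemann--Hurwitz formula gives $\deg\tilde p=\lambda m+1-n$ and $\deg p=n$.

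Take the branch through this function. Every $y_j$ shares a face with $\infty$, so $p(y_j)\ne0$ by (i). Since $e_I=\nu_I$, Lemma \ref{net} gives $s(K)\le0$ for all clusters, with strict inequality if $2\le|I|<m$. By Lemma \ref{tree}, $E\to+\infty$ when $y_m-y_1=1$ and some $g_j\to0$. As $E$ is invariant under translations and dilations, it attains its minimum, and this is an equilibrium.

At this point $f\psi=\tilde p/q^\Lambda$ is a second solution of $\psi''=u\psi$. For generic $c$, the polynomial $\tilde p+cp$ has no root in common with $q$, and therefore has simple roots. Its degree is $n_+(m)$. By Lemma \ref{schr} it gives a one-parameter family of equilibria with $n=n_+(m)$. The same applies when $m=1$. Proposition \ref{static} is proved.

\medskip
{\it The case $k=1$.} Here $\Lambda\ge3$. Begin with a single negative charge at $0$ and $\nu\le\lambda$ positive ones. The latter are in equilibrium when
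$$
zp''+(2z-\lambda)p'=2\nu p.
$$
The recurrence for the coefficients gives a unique monic solution of degree $\nu$, and $(-1)^\nu p(0)>0$. It is a nondegenerate solution of the equilibrium equations for the positive charges, since the differential equation has no nonzero polynomial solution of lower degree. For $\nu=\Lambda$, neutrality makes the remaining force vanish, which settles $m=1$.

Far from $0$ the edges of this net are nearly horizontal, and
$$
\arg f=-2\,{\rm Im}\,z+(\lambda-2\nu)\arg z+{\rm const}+o(1).
$$
Along a distant edge from left to right, $\arg f$ is constant. Hence there are $\lambda-2\nu$ more edges below it on the left than on the right. By (ii), no edge returns to $0$ or to the side from which it came. So $\lambda-\nu$ of the edges at $0$ go to the left and $\nu$ go to the right.

For $m\ge2$ choose $\nu$ of the form (\ref{P}), with $(P_1,\dots,P_{m-1})$ equal to
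$$
\begin{array}{ll}
(c,2,c,2,\dots,2,c) & \text{if $m$ is even, where $c=1$ or $\frac12$ and $c-\Lambda\in\mathbb Z$},\\
(1,1,2,1,2,1,\dots,2,1) & \text{if $m\ge5$ is odd},\\
(2,1) & \text{if $m=3$ and $\Lambda\ge5$}.
\end{array}
$$
For odd $m$ the ratio $\Lambda$ is an integer by neutrality. In all three cases $0\le\nu_j\le\lambda$ and $\nu_{j-1}+\nu_j\le\lambda$ for $j<m$. Also $\nu_{m-1}+\nu_m=\lambda+P_{m-2}$, where $P_{m-2}$ is $0$ or $2$.

When all the gaps are large, the implicit function theorem places $\nu_j$ positive charges in equilibrium near each $y_j$, close to the solution above. Take the branch so defined. For large gaps, the formula $f=-\int_z^{+\infty}f'$ shows that $f$ is close to a multiple of the one-charge function near each $y_j$, and that $f'/f$ is close to $-2$ far from the charges.

Thus, reading from left to right, $y_j$ absorbs the lowest $\lambda-\nu_j$ edges and emits $\nu_j$ new lowest edges. For $j<m$ it absorbs all the edges emitted by $y_{j-1}$. It therefore lies on a face that extends to $-\infty$, where $f\to\infty$. By (i), $p(y_j)\ne0$ on the whole branch for $j<m$.

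In particular $p(y_{m-1})$ keeps the sign $(-1)^{\nu_{m-1}+\nu_m}=(-1)^\lambda$ that it has for large gaps. Suppose that $p(y_m)=0$ somewhere on the branch. This root has order $\lambda+1$, and by (i) the two adjacent gaps contain no root of $p$. Then $p(y_{m-1})$ has sign $(-1)^{\lambda+1}$, a contradiction.

For $I=[i,j]$ with $i<j$, the description of the net gives $\Lambda|I|-e_I=\Lambda+\delta_I$, where
$$
\delta_I=P_{j-1}-P_{i-1}\quad(j<m),\qquad \delta_I=P_{m-1}-P_{i-1}+P_{m-2}\quad(j=m).
$$
If $m\ne3$, then $\delta_I\le2-c$ for $|I|=2$ (with $c=1$ for odd $m$), $\delta_I\le2$ for $|I|=3$, and $\delta_I\le3$ always. If $m=3$, then $\delta_I\le|I|$. We have
$$
\begin{array}{ll}
\sigma_2>\Lambda+1,\quad\sigma_3>\Lambda+2,\quad\sigma_4>\Lambda+3&\text{for }\Lambda\ge3,\\
\sigma_2>\Lambda+\frac32&\text{for }\Lambda\ge\frac72,\\
\sigma_2>\Lambda+2,\quad\sigma_3>\Lambda+3&\text{for }\Lambda\ge5.
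\end{array}
$$
Hence $n_-(|I|)<e_I\le\Lambda|I|$, and so $s(e_I,|I|)<0$ whenever $|I|\ge2$.

All positive charges stay within a fixed distance $R$ of the set of the $y_j$. Otherwise, summing (\ref{eq}) over an escaping group of them would give $k=0$. So on the connected set $\{g_j>2R\}$ the number of positive charges to the left of the middle of gap $j$ is constant, and equals $\nu_1+\dots+\nu_j$. It follows that $\sum Q_i\,{\rm Re}\,z_i=\sum P_jg_j+O(1)$.

By Lemmas \ref{tree} and \ref{net} and the inequality $s(n,m)<0$, the logarithmic part of $E$ is at least $-C\log(2+d)$. It tends to $+\infty$ if $d$ stays bounded and some $g_j\to0$. Therefore $E\to+\infty$ whenever some $g_j$ tends to $0$ or to $\infty$, and $E$ attains its minimum.

\medskip
{\it The two remaining cases: $m=3$, $\Lambda=3,4$.} Put $y=(-1,0,1)$ and $\epsilon=0$, and treat $k^2$ as an unknown. The solutions of $\psi''=u\psi$ have no logarithm at $0$, since $u$ is even and the exponents differ by an odd number. At $z=1$ write $u=\Lambda(\Lambda+1)(z-1)^{-2}+\sum u_j(z-1)^j$. Then $u_0=k^2+\frac54\Lambda(\Lambda+1)$ and
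$$
u_j=(-1)^j(j+1)(1+2^{-j-2})\Lambda(\Lambda+1),\qquad j\ge1.
$$
The Frobenius recurrence is $j(j-\lambda-1)A_j=\sum_lu_lA_{j-2-l}$, with $A_0=1$. There is no logarithm at $\pm1$ if its right side at $j=\lambda+1$ vanishes.

That right side is a polynomial in $u_0$ whose leading term is a positive multiple of $u_1(-u_0)^{\Lambda-1}$, so it tends to $-\infty$ as $u_0\to-\infty$. Its value at $u_0=0$ is
$$
\begin{array}{ll}
u_5-\frac16u_1u_2=99.5625&(\Lambda=3),\\[2pt]
u_7-\frac19u_1u_4-\frac1{10}u_2u_3+\frac1{324}u_1^3=592.1875&(\Lambda=4).
\end{array}
$$
So it has a root $u_0<0$, and there $k^2<0$. Halphen's theorem gives a solution $\psi=e^{kz}p/q^\Lambda$ with $p$ a polynomial, and $\overline{\psi(\bar z)}$ is an independent solution. They cannot both vanish at $y_j$, so $p(y_j)\ne0$. The roots of $p$ are then simple, and Lemma \ref{schr} gives an equilibrium. Proposition \ref{field} is proved.

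\section*{VI. $\Lambda=2$. The Baker--Akhiezer function}

Let $k\ne0$ be arbitrary and put $\kappa=k/\sqrt3$. We use Hirota's notation
$$
D^jr\cdot q=\sum_{l=0}^j(-1)^l\binom jl r^{(j-l)}q^{(l)}.
$$

\begin{proposition}\label{two}
Starting from $q_0=1$, the recurrence
\begin{equation}
(D^3+3\kappa D^2)\,q_{i+1}\cdot q_i=0 \label{chain}
\end{equation}
has monic polynomial solutions of degrees $\deg q_i=i(i+1)/2$, with one new free parameter at each step. For each $q_i$ there is a unique monic polynomial $r_i$ such that $(D^3+3kD^2+2k^2D)\,r_i\cdot q_i=0$. Define $p_i$ by
$$
\frac{p_i}{q_i^2}\,e^{kz}=\frac1k\frac d{dz}\left(\frac{r_i}{q_i}\,e^{kz}\right).
$$
Every equilibrium with $\Lambda=2$ in the field $k$ consists of the roots of such a pair $p_i,q_i$. Conversely, generic values of the $i$ parameters give an equilibrium. In particular, an equilibrium exists if and only if $n=2m$ and $m$ is triangular.
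\end{proposition}

Proof: For a monic polynomial $q$ put
$$
U=k^2-6(\log q)'',\qquad L_q=\partial^3-U\partial.
$$
Let $\mathcal Q$ be the set of those $q$ for which all solutions of $L_q\phi=\mu\phi$ are meromorphic, for every $\mu$. Clearly $1\in\mathcal Q$.

\begin{itemize}

\item {\it Every equilibrium has $q\in\mathcal Q$.} Move a root of $q$ to $0$ and write $U=6z^{-2}+\sum_{j\ge0}u_jz^j$. By Lemma \ref{schr}, the equation $\psi''=U\psi$ has a meromorphic solution with a double pole there. The Frobenius recurrence shows that this means $u_3=u_0u_1/3$.

The exponents of $L_q-\mu$ are $-1,0,4$. For a solution $\sum_{j\ge-1}A_jz^j$, the coefficient $A_0$ is free, and
$$
A_1=\tfrac16u_0A_{-1},\qquad A_2=\tfrac1{12}(u_1-\mu)A_{-1}.
$$
The obstruction at the exponent $4$ is
$$
2u_0A_2+(u_1+\mu)A_1-u_3A_{-1}=(\tfrac13u_0u_1-u_3)A_{-1}=0.
$$
So there are no logarithms for any $\mu$.

\item {\it Degrees.} Let $q\in\mathcal Q$. At a root of $q$ of order $l$, the exponents are $0$ and the solutions $\rho$ of $(\rho-1)(\rho-2)=6l$. They are at least $-l$, since $(l+1)(l+2)\ge6l$. Thus $q\phi$ is entire for every eigenfunction $\phi$.

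For $\phi=e^{xz}r/q$ and $\mu=x^3-k^2x$, the equation $L_q\phi=\mu\phi$ becomes
\begin{equation}
\left(D^3+3xD^2+(3x^2-k^2)D\right)r\cdot q=0. \label{hir}
\end{equation}
Each of $x=\pm\kappa$ is a double root of its characteristic equation. By Halphen's theorem, (\ref{hir}) then has a two-dimensional space of polynomial solutions, in which two different degrees occur. The leading coefficient gives
$$
(\deg r-\deg q)^2=\deg r+\deg q.
$$
Hence $\deg q=i(i+1)/2$ for some $i\ge0$, and the two degrees are $i(i-1)/2$ and $(i+1)(i+2)/2$.

\item {\it Every monic solution $r$ of (\ref{hir}) with $x=\pm\kappa$ belongs to $\mathcal Q$.} We use the Darboux transformation of third-order operators \cite{AFO,AN}. Put $\phi_0=e^{xz}r/q$, with eigenvalue $\mu_0$, and
$$
v=\phi_0'/\phi_0,\qquad w=3v'+3v^2-U,\qquad M_\pm=\partial^2\pm3v\partial+w.
$$
The potential of $L_r$ is $U-6v'$, and $\mu_0=v''-2v^3+wv$. Expanding the operators, one finds
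\begin{gather*}
L_q-\mu_0=\phi_0M_+\partial\,\phi_0^{-1},\qquad L_r+\mu_0=\phi_0^{-1}M_-\partial\,\phi_0,\\
\phi_0^{-2}\,\partial M_-\,\phi_0^2=\partial M_++2\mu_0.
\end{gather*}
Consequently $\phi\mapsto\phi_0^{-1}M_-\left[\phi_0^2(\phi/\phi_0)'\right]$ maps $\ker(L_q-\mu)$ to $\ker(L_r-\mu)$, and it is injective for $\mu\ne\pm\mu_0$. It preserves meromorphic functions. For $\mu=\pm\mu_0$ the monodromy of $L_r-\mu$ is trivial by continuity, and the singularities are regular. So $r\in\mathcal Q$.

\item {\it The recurrence gives exactly $\mathcal Q$.} By the last two items, (\ref{chain}) can be continued indefinitely inside $\mathcal Q$. Conversely, let $q\in\mathcal Q$ have degree $i(i+1)/2>0$. Take the monic solution $r$ of lower degree for $x=-\kappa$. Then $r\in\mathcal Q$. Since $D^3$ is antisymmetric and $D^2$ is symmetric, $(D^3+3\kappa D^2)\,q\cdot r=0$. Induction on $i$ shows that $q$ is one of the $q_i$.

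\item {\it The polynomial $p_i$.} Halphen's theorem with $x=k$, $\mu=0$ gives $r_i$, and the leading coefficient gives $\deg r_i=\deg q_i$. The derivative of $e^{kz}r_i/q_i$ solves $\psi''=U\psi$. Two solutions of the form $e^{kz}$ times a rational function have constant, hence zero, Wronskian. So $r_i$ and $p_i$ are unique, and every equilibrium is of the stated form.

\item {\it Generic pairs have no multiple or common roots.} Take the coefficient of $z^{j(j-1)/2}$ in $q_{j+1}$ as the new parameter at each step. Solving for the other coefficients from the top, we see that $q_i$ and $r_i$ are polynomial in the parameters and in $1/k$. At $1/k=0$, equation (\ref{chain}) is the Adler--Moser recurrence $D^2q_{i+1}\cdot q_i=0$, whose generic solutions have simple roots \cite{BC,LY}. Fix such parameters and let $k$ be large. The equation for $r_i$ gives $r_i=q_i-3q_i'/k+O(k^{-2})$. At a root $y$ of $q_i$ we therefore have $p_i(y)=-r_i(y)q_i'(y)/k\ne0$. The roots of $p_i$ are then simple, being zeros of $\psi$ at regular points. Rescaling $z$ gives such a pair for every $k\ne0$, and the condition on the parameters is Zariski open. This completes the proof.

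\end{itemize}

For example, with $k=1$ and up to translation,
$$
q_1=z,\qquad r_1=z-3,\qquad p_1=z^2-3z+3,\qquad q_2=z^3+2z+t.
$$
These agree with the examples of \cite{Lo}.

\section*{VII. Conclusion}

The natural complete statement is that (\ref{neutral}) and (\ref{dioph}) always suffice, apart from the triangular restriction for $\Lambda=1,2$ in a field. We have not proved all of it. Three cases are left undecided.
\begin{itemize}
\item In a field, the ratios $\frac32$ and $\frac52$. For them we have no net that both keeps the $y_j$ apart and rules out $p(y_m)=0$.
\item Without field, at most finitely many pairs $(n,m)$ for each $\Lambda$ with $2\Lambda\notin\mathbb Z$.
\item Without field, the pairs for which $2(n-\Lambda m)$ is a positive odd integer, when $\Lambda$ has denominator $6,10,14,\dots$. Here Step 3 of Lemma \ref{comp} does not exclude a drop in the degree of $p$.
\end{itemize}
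It would also be interesting to know whether the operator $L_q$ of Section VI leads to a classification of the $\Lambda=2$ equilibria on the cylinder, another question raised in \cite{Lo}.

\end{document}
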